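# Breaking symmetries without wideness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke and Ludewig expressed the K-theory of the Toeplitz algebra of a *wide* subset of a coarse $G$-space in terms of equivariant coarse K-homology. We remove the wideness hypothesis, allow corners cut out by finitely many subsets with different symmetry groups, and treat maximal as well as reduced completions. Two correction terms appear: a geometric one, the core, and an algebra of ghost operators. The ghost term is absent for maximal completions. For reduced completions we characterise, in terms of property A, the discrete bounded geometry $G$-spaces on which it vanishes for every subset. We also show that it can have non-zero K-theory.

## 1. Introduction

### 1.1 Notation

As in [BL], $G$ is a countable group and $X$ is a very proper $G$-bornological coarse space [BE1, Def. 3.7]. Examples are complete Riemannian manifolds and metric spaces with finite balls, with a proper isometric action. Fix an equivariant $X$-controlled Hilbert space $H=\bigoplus_{x\in X}H_x$, and let $\chi_W$ be the projection belonging to $W\subseteq X$. An operator $A$ is *supported on* $W$ if $A=\chi_WA\chi_W$.

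A *big family* is a non-empty collection of subsets of $X$ that is closed under subsets, finite unions and coarse thickenings. We write $\{Y\}$ for the big family generated by $Y$, and $\mathcal Y\vee\mathcal Y'$ for the one generated by two families. We put $W\cap\mathcal Y=\{W\cap Y:Y\in\mathcal Y\}$. For a subgroup $L\le G$, the **core** of $\mathcal Y$ is the big family
$$\operatorname{core}_L\mathcal Y=\{Y\subseteq X: LY\in\mathcal Y\}.$$
We call $\mathcal Y$ *$L$-invariant* if it equals its core.

Let $W$ and $\mathcal Y$ be $L$-invariant.

- $\mathcal A^L(W)$ is the $*$-algebra of $L$-invariant, controlled, locally compact operators supported on $W$.
- $\mathcal A^L(W\cap\mathcal Y)$ is the ideal of those supported on a member of $\mathcal Y$.
- Their norm closures are the Roe algebras $C^L(W)$ and $C^L(W\cap\mathcal Y)$.
- $K\mathcal X^L$ is equivariant coarse K-homology, and $K\mathcal X^L(W,\mathcal Y)$ is the cofibre of $K\mathcal X^L(W\cap\mathcal Y)\to K\mathcal X^L(W)$.

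We write $\mathbb K$ for the K-theory spectrum.

### 1.2 Previous results

Let $K\le G$, let $Z\subseteq X$ be $K$-invariant, and put $\partial Z=Z\cap\{X\setminus Z\}$ and $q(A)=\chi_ZA\chi_Z$. The Toeplitz algebra $C^{G,K}(X,Z)$ is generated by $q(C^G(X))$ and $C^K(\partial Z)$. Restriction to $K$ followed by the Mayer–Vietoris boundary gives
$$r:K\mathcal X^G(X)\to\Sigma K\mathcal X^K(\partial Z),$$
whose fibre is denoted $K\mathcal X^{G,K}(X,Z)$. The set $Z$ is *wide* if, for every entourage $U$, every $U$-bounded set has a $G$-translate inside $Z\setminus U[X\setminus Z]$.

**Theorem** (Bunke–Ludewig [BL, Thms. 3.3 and 3.4]). *Assume the ampleness condition (H) below. If $Z$ is wide, there is an extension*
$$0\to C^K(\partial Z)\to C^{G,K}(X,Z)\to C^G(X)\to0,$$
*and its K-theory sequence is the fibre sequence of $r$.*

To my knowledge this is the most general comparison theorem of its kind. The following related results are known.

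- The extension for $K=1$ is due to Ludewig and Thiang [LT]. Brodzki, Niblo and Wright [BNW] construct similar extensions for deep subsets of groups.
- Corners in lattices are treated by Douglas and Howe [DH] and by Park [Pa]. Ojito, Prodan and Stoiber [OPS] describe higher-order bulk-boundary maps of Euclidean crystals as differentials of a spectral sequence.
- Maximal transfer maps for hypersurfaces in closed manifolds are constructed in [Ze, NSZ, Lu]. Bunke and Ludewig note that the maximal case is not accessible by their methods [BL, end of §5].

### 1.3 New results

For $i\in[n]=\{1,\dots,n\}$, let $G_i\le G$ be a subgroup and let $Z_i\subseteq X$ be $G_i$-invariant. For $I\subseteq[n]$ put
$$G_I=\bigcap_{i\in I}G_i,\qquad Z_I=\bigcap_{i\in I}Z_i,\qquad \mathcal Y_I=\bigcap_{i\in I}\{X\setminus Z_i\},\qquad \mathcal N_I=\bigvee_{j\notin I}\{X\setminus Z_j\}.$$
Here $G_\emptyset=G$, $Z_\emptyset=X$, $\mathcal Y_\emptyset=\{X\}$ and $\mathcal N_{[n]}=\{\emptyset\}$.

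The corner is $Z=Z_{[n]}$. Its *faces* are $\partial_F=Z_F\cap\mathcal Y_F$ for $F\subseteq[n]$. With $q(A)=\chi_ZA\chi_Z$, define
$$\mathcal T=\sum_{F\subseteq[n]}q\big(\mathcal A^{G_F}(\partial_F)\big),\qquad T=\overline{\mathcal T}\subseteq B(H).$$
We shall see that $\mathcal T$ is a $*$-algebra, filtered by the ideals spanned by the faces with $|F|\ge p$. For $n=1$ we have $T=C^{G,K}(X,Z)$.

Let $P$ be the poset of pairs $I\subseteq J\subseteq[n]$, with $(I,J)\le(I',J')$ if $I'\subseteq I$ and $J\subseteq J'$. Put
$$\mathcal S_{I,J}=\operatorname{core}_{G_J}\mathcal N_I,\qquad \mathcal S_F=\mathcal S_{F,F},\qquad 
\mathbf E=\lim_{(I,J)\in P}K\mathcal X^{G_J}(Z_I,\mathcal S_{I,J}).$$
The maps in this homotopy limit are induced by inclusions and by forgetting symmetry. Finally, define the *ghost algebras*
$$\Gamma_F=\frac{C^{G_F}(\partial_F)\cap C^1(\mathcal N_F)}{C^{G_F}(\partial_F\cap\mathcal S_F)},$$
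where the superscript $1$ denotes the trivial group.

To identify the K-theory of Roe algebras with $K\mathcal X$, we make the usual assumption.

**(H)** For $I\subseteq J$, the $G_J$-space $Z_I$ is very proper and $\chi_{Z_I}H$ is ample over it.

For $n=1$ this is the setting of [BL, §3]. If $X$ is a metric space with finite balls and $H=\ell^2X\otimes\ell^2G\otimes\ell^2\mathbb N$, it holds for all choices of $(Z_i,G_i)$.

Two further conditions occur in parts of the theorem.

**(ONL)** There is $c>0$ such that for every entourage $U$ there is an entourage $V$ with $c\|A\|\le\sup_{B\times B\subseteq V}\|A\chi_B\|$ for all $U$-controlled $A\in B(H)$.

This is operator norm localisation [CTWY]. It holds if $X$ is coarsely equivalent to a uniformly locally finite metric space with property A [Sa].

**(BG)** $X$ has a partition into uniformly bounded pieces $B_a$, permuted freely by $G$, such that for each entourage $U$ the number of pieces meeting $U[B_a]$ is bounded independently of $a$.

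This bounded geometry condition ensures that the enveloping C\*-algebras $C^L_{\max}$ of the algebras $\mathcal A^L$ exist. We define $\mathbf E_{\max}$ like $\mathbf E$, with $\mathbb K(C^L_{\max}(-))$ in place of $K\mathcal X^L$.

**Theorem A.** *Assume (H). No wideness or transversality is required of the sets $Z_i$.*

1. *There is a canonical fibre sequence $\mathbb K(N)\to\mathbf E\to\mathbb K(T)$, where the C\*-algebra $N$ has a finite filtration by ideals with subquotients $\Gamma_F$, $F\subseteq[n]$.*
2. *We have $\Gamma_F=0$ in each of the following cases:*
   - *(a) $\mathcal S_F=\{\emptyset\}$;*
   - *(b) $X$ is coarsely connected and each member of $\partial_F$ lies in a thickening of a $G_F$-orbit;*
   - *(c) (ONL) holds.*
3. *If all $\Gamma_F$ vanish, then $\mathbf E\simeq\mathbb K(T)$ as filtered spectra. The $p$-th graded piece is $\bigoplus_{|F|=p}K\mathcal X^{G_F}(\partial_F,\mathcal S_F)$.*
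4. *If (BG) holds, then $\mathcal T$ has an enveloping C\*-algebra $T_{\max}$, and $\mathbf E_{\max}\simeq\mathbb K(T_{\max})$ as filtered spectra, with no further condition.*

The filtration of $\mathbf E$ is defined in §3 using coarse homology alone. Thus the theorem identifies the whole spectral sequence of the face filtration, including its higher differentials.

For one subset we obtain the following.

**Corollary B.** *Let $n=1$, $K=G_1$, $\mathcal S=\operatorname{core}_G\{X\setminus Z\}$ and $\Gamma=\Gamma_\emptyset$. Then $r$ factors canonically through a map $\bar r:K\mathcal X^G(X,\mathcal S)\to\Sigma K\mathcal X^K(\partial Z)$. There is an extension*
$$0\to C^K(\partial Z)\to C^{G,K}(X,Z)\xrightarrow{\ q(A)\mapsto[A]\ }C^G(X)/C^G(\mathcal S)\to0\tag{1}$$
*if and only if $\Gamma=0$. In that case its K-theory sequence is the fibre sequence of $\bar r$, and there is a fibre sequence*
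$$K\mathcal X^G(\mathcal S)\to K\mathcal X^{G,K}(X,Z)\to\mathbb K(C^{G,K}(X,Z)).\tag{2}$$
*Under (BG), the maximal analogues, with $T_{\max}$ as the Toeplitz algebra, hold for every $Z$.*

*Finally, $Z$ is wide if and only if $\mathcal S=\{\emptyset\}$.*

The Bunke–Ludewig theorem is therefore the reduced case with $n=1$ and trivial core.

The core cannot be omitted. Take $X=\mathbb Z^2$, $G=\mathbb Z\times0$ and $K=1$, so that (ONL) holds.

- For $Z=\mathbb N\times\mathbb N$, the core is generated by the lower half-plane, which is flasque. The second map in (2) is an equivalence, although $Z$ is not wide.
- For $Z=\mathbb N\times(\mathbb Z\setminus0)$, the core is generated by $\mathbb Z\times0$. The second map in (2) has fibre $\mathbb K(C^*\mathbb Z)\neq0$.

The ghost term cannot be omitted either, and we determine exactly when it occurs.

**Theorem C.** *Let an infinite group $G$ act properly and isometrically on a uniformly locally finite metric space $X$, and let $H=\ell^2X\otimes\ell^2G\otimes\ell^2\mathbb N$.*

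1. *The extension (1) exists for all $K$ and $Z$ if and only if every subset of $X$ that meets each $G$-orbit in a finite set has property A.*
2. *For every countably infinite $G$ there are such an $X$ and a subset $Z$, with $K=1$, for which the kernel of $\pi_0\mathbf E\to K_0(T)$ contains an element of infinite order.*

I do not give a geometric characterisation of the weaker condition $\mathbb K(N)\simeq0$.

## 2. Preliminaries on Roe algebras

**Lemma 1.** *Let $L\le G$ and let $\mathcal N$ be any big family.*

- *(a) $\mathcal A^L(X)\cap\mathcal A^1(\mathcal N)=\mathcal A^L(\operatorname{core}_L\mathcal N)$.*
- *(b) If $\mathcal Y$ is $L$-invariant, then $\operatorname{core}_L(\mathcal N\vee\mathcal Y)=(\operatorname{core}_L\mathcal N)\vee\mathcal Y$.*

*Proof.* (a) An operator $A$ is supported on $Y$ exactly when $Y$ contains $\{x:A\chi_x\ne0\text{ or }\chi_xA\neq0\}$. This set is $L$-invariant if $A$ is.

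(b) Suppose $LY\subseteq Y_1\cup Y_2$, with $Y_1\in\mathcal N$ and $Y_2\in\mathcal Y$ invariant. Then $LY\setminus Y_2$ is an invariant subset of $Y_1$, so it lies in $\operatorname{core}_L\mathcal N$. The other inclusion is clear. ∎

The algebras $\Gamma_F$ measure the failure of (a) after taking norm closures.

The next lemma follows the standard argument for maximal Roe algebras; compare [GWY].

**Lemma 2.** *Under (BG), the enveloping algebra $C^L_{\max}(W\cap\mathcal Y)$ exists and embeds as an ideal in $C^L_{\max}(W)$.*

*Proof.* Let $\mathcal D$ be the unital $*$-algebra of all $L$-invariant controlled operators on $\chi_WH$. Let $A\in\mathcal D$. The pairs $(a,b)$ with $\chi_{B_a}A\chi_{B_b}\ne0$ form an $L$-set. For some $m$, it has at most $m$ pairs in each row and each column.

Colour its orbits greedily with $2m$ colours, so that distinct orbits meeting a common row or column receive different colours. By freeness, each orbit meets each row and column at most once. Hence $A=\sum_{s=1}^{2m}A_s$, where $A_s\in\mathcal D$, $\|A_s\|\le\|A\|$, and $A_s^*A_s$ is block diagonal. In particular $(\|A\|^2-A_s^*A_s)^{1/2}\in\mathcal D$. So $A$ has norm at most $2m\|A\|$ in every unital $*$-representation of $\mathcal D$ on a pre-Hilbert space.

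Let $\pi$ be a non-degenerate representation of a $*$-ideal $\mathcal I\subseteq\mathcal D$. The formula $A\cdot\pi(b)\xi=\pi(Ab)\xi$ defines such a representation of $\mathcal D$ on the span of the vectors $\pi(b)\xi$. It is bounded, so $\pi$ extends to $\mathcal D$. Thus the maximal norm of $\mathcal I$ is finite and is the restriction of that of $\mathcal D$. Apply this to $\mathcal A^L(W\cap\mathcal Y)$ and to $\mathcal A^L(W)$. ∎

**Lemma 3.** *Let $W'\subseteq W$, $\mathcal Y$ and $\mathcal Y'$ be $L$-invariant. Let $C$ denote $C^L$, or $C^L_{\max}$ under (BG).*

- *(a) The ideals $C(W\cap\mathcal Y)$ and $C(W\cap\mathcal Y')$ have sum $C(W\cap(\mathcal Y\vee\mathcal Y'))$ and intersection $C(W\cap\mathcal Y\cap\mathcal Y')$.*
- *(b) If $W\setminus W'\in\mathcal Y'$, then inclusion induces an isomorphism*
$$\frac{C(W'\cap\mathcal Y)}{C(W'\cap\mathcal Y\cap\mathcal Y')}\cong\frac{C(W\cap\mathcal Y)}{C(W\cap\mathcal Y\cap\mathcal Y')}.$$

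*Proof.* (a) If $A$ is supported on $Y\cup Y'$, with $Y$ and $Y'$ invariant, then $A=A\chi_Y+A\chi_{Y'\setminus Y}$. This gives the sum. The intersection of two closed ideals is the closed span of their products, which gives the second claim.

(b) Before completion, inclusion induces an isomorphism whose inverse is induced by $A\mapsto\chi_{W'}A\chi_{W'}$. In the reduced case both maps come from contractions that preserve the ideals, so they extend. In the maximal case both sides are the enveloping algebras of the algebraic quotients. ∎

**Lemma 4.** *For pairs $(L,W)$ as in (H) and $L$-invariant $\mathcal Y$, there is an equivalence $\mathbb K(C^L(W\cap\mathcal Y))\simeq K\mathcal X^L(W\cap\mathcal Y)$. It is coherently natural under enlarging $W$ and $\mathcal Y$ and shrinking $L$.*

*Proof.* For a single space this is [BE1, Thm. 6.1]. To obtain coherence we use the following facts from [BE1, §§3–5].

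- $K\mathcal X^L(W)$ is the K-theory of the C\*-category of locally finite $L$-equivariant $W$-controlled Hilbert spaces.
- By ampleness, each such space embeds in $\chi_WH$ by a controlled equivariant isometry.
- By very properness, the operators that factor through such spaces are dense in $C^L(W)$.

Let $\mathbf D$ be the following C\*-category. Its objects are the locally finite spaces supported on members of $W\cap\mathcal Y$, together with one extra object $\chi_WH$. Its morphisms are the norm limits of equivariant, controlled, locally compact operators supported on members of $\mathcal Y$.

The full subcategory on the extra object is $C^L(W\cap\mathcal Y)$. The full subcategory on the other objects has K-theory $K\mathcal X^L(W\cap\mathcal Y)$, because K-theory preserves filtered colimits.

Each of these subcategories generates $\mathbf D$ as a closed ideal. For the first, use the isometries. For the second, use density, compress by $\chi_Y$ for an invariant $Y\in\mathcal Y$, and restrict the locally finite space to a thickening of $Y$. Both therefore give full corners of the matrix C\*-algebra of $\mathbf D$, so both inclusions are K-equivalences.

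This zigzag commutes strictly with the inclusion and forgetful functors. The forgetful functors induce the restriction maps of [BL], by [BE2, Rem. 10.6]. ∎

## 3. Proof of Theorem A

In Steps 1–5, $C$ denotes either completion.

### Step 1. The algebra $\mathcal T$

For an upward closed collection $\mathcal U$ of subsets of $[n]$, put
$$\mathcal T_{\mathcal U}=\sum_{F\in\mathcal U}q(\mathcal A^{G_F}(\partial_F)).$$
Note that $q(\mathcal A^{G_F}(\mathcal Y_F))=q(\mathcal A^{G_F}(\partial_F))$, since $q(A)=q(\chi_{Z_F}A\chi_{Z_F})$.

Let $e_M=\prod_{i\in M}\chi_{X\setminus Z_i}$, so that $\chi_Z=\sum_{M\subseteq[n]}(-1)^{|M|}e_M$. For $A\in\mathcal A^{G_F}(\partial_F)$ and $A'\in\mathcal A^{G_{F'}}(\partial_{F'})$ we obtain
$$q(A)q(A')=\sum_M(-1)^{|M|}q(Ae_MA'),\qquad Ae_MA'\in\mathcal A^{G_{F\cup F'\cup M}}(\mathcal Y_{F\cup F'\cup M}).\tag{3}$$
Hence $\mathcal T$ is a $*$-algebra and each $\mathcal T_{\mathcal U}$ is an ideal.

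From now on, let $\mathcal U$ and $\mathcal U'=\mathcal U\sqcup\{F\}$ both be upward closed. Then $\mathcal U$ contains every proper superset of $F$ and no subset of $F$. Every upward closed collection is reached from the empty one by such steps.

If $F'=F$, the terms of (3) with $M\cap F\ne\emptyset$ vanish. So $q$ induces a surjective $*$-homomorphism
$$\theta:\mathcal A^{G_F}(\partial_F)\to\mathcal T_{\mathcal U'}/\mathcal T_{\mathcal U}.$$

For a $G$-invariant entourage $V$, put $f_j=\chi_{V[X\setminus Z_j]}$ and $d_V=\prod_{j\notin F}(1-f_j)$. We have $A\prod_{j\in M}f_j\in\mathcal A^{G_{F\cup M}}(\mathcal Y_{F\cup M})$. Expanding $d_V$ therefore gives
$$q(A)-q(Ad_V)\in\mathcal T_{\mathcal U}\qquad\text{for }A\in\mathcal A^{G_F}(\partial_F).\tag{4}$$
If $A$ is supported on a member of $\mathcal N_F$, then $Ad_V=0$ for large $V$. Thus $\theta$ vanishes on $\mathcal A^{G_F}(\partial_F\cap\mathcal S_F)$.

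### Step 2. Symbols

Define a $P$-diagram of C\*-algebras by
$$Q(I,J)=C^{G_J}(Z_I)/C^{G_J}(Z_I\cap\mathcal S_{I,J}).$$
By Lemma 1(a), the corresponding algebraic quotient embeds in $\mathcal A^1(X)/\mathcal A^1(\mathcal N_I)$.

The image of $\mathcal T$ in $\mathcal A^1(X)/\mathcal A^1(\mathcal N_I)$ lies in this subalgebra. Indeed, for $A\in\mathcal A^{G_F}(\partial_F)$ we have, modulo $\mathcal A^1(\mathcal N_I)$,
$$q(A)\equiv\begin{cases}\chi_{Z_I}A\chi_{Z_I}&\text{if }F\subseteq I,\\0&\text{otherwise.}\end{cases}\tag{5}$$
The first case uses $Z_I\setminus Z\in\mathcal N_I$, and the second uses $\mathcal Y_F\subseteq\mathcal N_I$.

We obtain compatible $*$-homomorphisms $\sigma_{I,J}:\mathcal T\to Q(I,J)$. The map $\sigma_{[n],[n]}$ is the inclusion into $C^{G_{[n]}}(Z)$. Let $\widehat T$ be the completion of $\mathcal T$ in the norm $\max_{I,J}\|\sigma_{I,J}(\cdot)\|$, and let $\widehat T_{\mathcal U}$ be the closure of $\mathcal T_{\mathcal U}$.

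To filter the diagram, put
$$\mathcal W_{\mathcal U}(I,J)=\mathcal S_{I,J}\vee\bigvee_{F'\in\mathcal U,\ F'\subseteq I}\mathcal Y_{F'},\qquad 
Q_{\mathcal U}(I,J)=\frac{C^{G_J}(Z_I\cap\mathcal W_{\mathcal U}(I,J))}{C^{G_J}(Z_I\cap\mathcal S_{I,J})}.$$
These families increase along $(I,J)\le(I',J')$. Indeed, if $F'\subseteq I$ but $F'\not\subseteq I'$, then $\mathcal Y_{F'}$ is $G_{J'}$-invariant and contained in $\mathcal N_{I'}$, hence in $\mathcal S_{I',J'}$.

So $Q_{\mathcal U}$ is a diagram of ideals in $Q$. It is zero for $\mathcal U=\emptyset$, and it equals $Q$ when $\mathcal U$ contains all subsets. By (5), $\sigma$ maps $\widehat T_{\mathcal U}$ into $Q_{\mathcal U}$.

The filtration of $\mathbf E$ is defined by
$$\mathbf E_{\mathcal U}=\lim_P K\mathcal X^{G_J}\big(Z_I\cap\mathcal W_{\mathcal U}(I,J),\ \mathcal S_{I,J}\big).$$
By Lemma 4, $\mathbf E_{\mathcal U}\simeq\lim_P\mathbb K(Q_{\mathcal U})$, naturally in $\mathcal U$. In the maximal case this holds by definition.

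### Step 3. Subquotients of the diagram

Let $D=Q_{\mathcal U'}/Q_{\mathcal U}$. If $F\not\subseteq I$, then $D(I,J)=0$.

Suppose $F\subseteq I$. Each $F'\in\mathcal U$ with $F'\subseteq I$ contains some $j\in I\setminus F$. Conversely, $F\cup\{j\}\in\mathcal U$ for every such $j$. Together with Lemma 1(b), this gives
$$\mathcal Y_F\cap\mathcal W_{\mathcal U}(I,J)=\mathcal Y_F\cap\Big(\mathcal S_{I,J}\vee\bigvee_{j\in I\setminus F}\{X\setminus Z_j\}\Big)=\mathcal Y_F\cap\mathcal S_{F,J}.$$
By Lemma 3(a),
$$D(I,J)=C^{G_J}(Z_I\cap\mathcal Y_F)\big/C^{G_J}(Z_I\cap\mathcal Y_F\cap\mathcal S_{F,J}).$$
Since $Z_F\setminus Z_I\in\mathcal S_{F,J}$, Lemma 3(b) shows that $D(I,J)\to D(F,J)$ is an isomorphism. We write
$$R_F=D(F,F)=C^{G_F}(\partial_F)/C^{G_F}(\partial_F\cap\mathcal S_F).$$

The poset $P$ is the product over $i\in[n]$ of the posets
$$(i\notin J)\longrightarrow(i\in J\setminus I)\longleftarrow(i\in I).$$
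A limit over $P$ is therefore an iterated pullback. For $i\in F$, the diagram $D$ vanishes at the first two vertices, so the pullback is the value at the third. For $i\notin F$, the right arrow is an isomorphism, so the pullback is the value at the first. Hence the projection
$$\lim_P\mathbb K(D)\to\mathbb K(R_F)\tag{6}$$
is an equivalence.

### Step 4. Subquotients of $\widehat T$

The homomorphism $\theta$ extends continuously to a map $R_F\to\widehat T_{\mathcal U'}/\widehat T_{\mathcal U}$. In the reduced case this holds because (5) gives $\|\sigma_{I,J}(q(A))\|\le\|A\|$. In the maximal case it is the universal property.

The extension has dense range, so it is surjective. By (5), its composite with $\sigma_{F,F}$ is the identity of $R_F$. Therefore $\sigma_{F,F}$ induces an isomorphism
$$\widehat T_{\mathcal U'}/\widehat T_{\mathcal U}\cong R_F.\tag{7}$$

### Step 5. The comparison

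The symbols give a map of fibre sequences
$$\begin{array}{ccccc}
\mathbb K(\widehat T_{\mathcal U})&\to&\mathbb K(\widehat T_{\mathcal U'})&\to&\mathbb K(\widehat T_{\mathcal U'}/\widehat T_{\mathcal U})\\
\downarrow&&\downarrow&&\downarrow\\
\lim_P\mathbb K(Q_{\mathcal U})&\to&\lim_P\mathbb K(Q_{\mathcal U'})&\to&\lim_P\mathbb K(D).
\end{array}$$
By (6) and (7), the right vertical map is an equivalence. Induction gives equivalences
$$\mathbb K(\widehat T_{\mathcal U})\simeq\mathbf E_{\mathcal U},\tag{8}$$
natural in $\mathcal U$.

Now take the collections $\mathcal U_p=\{F:|F|\ge p\}$. By (3), the product of terms from two different faces of size $p$ lies in $\mathcal T_{\mathcal U_{p+1}}$. So the $p$-th graded piece of $\widehat T$ is $\bigoplus_{|F|=p}R_F$.

### Step 6. The maximal case

Let $\nu$ be any C\*-seminorm on $\mathcal T$. Let $T'$ be the completion of $\mathcal T$ for the maximum of $\nu$ and the norm of $\widehat T$. Step 4 applies to $T'$ without change, because the continuity of $\theta$ came from the universal property.

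Thus $T'\to\widehat T$ is an isomorphism on all subquotients, and hence an isomorphism. So the norm of $\widehat T$ dominates every $\nu$, which means $\widehat T=T_{\max}$. Together with (8), this proves part 4.

### Step 7. The reduced case

The map $\sigma_{[n],[n]}$ is a surjection $\lambda:\widehat T\to T$. It maps $\widehat T_{\mathcal U}$ onto the closure $T_{\mathcal U}$ of $\mathcal T_{\mathcal U}$ in $B(H)$. Put $N=\ker\lambda$. By (7) and the snake lemma, the subquotients of the filtration $N\cap\widehat T_{\mathcal U}$ are the kernels of the maps $R_F\to T_{\mathcal U'}/T_{\mathcal U}$.

We claim that for $A\in C^{G_F}(\partial_F)$,
$$q(A)\in T_{\mathcal U}\iff A\in C^1(\mathcal N_F).\tag{9}$$
No member of $\mathcal U$ is a subset of $F$, so $T_{\mathcal U}\subseteq C^1(\mathcal N_F)$. Also $A-q(A)\in C^1(\mathcal N_F)$, since $Z_F\setminus Z\in\mathcal N_F$. This proves "$\Rightarrow$".

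Conversely, (4) gives $q(A)-q(Ad_V)\in T_{\mathcal U}$ by continuity. If $A\in C^1(\mathcal N_F)$, then $\inf_V\|Ad_V\|=0$. This proves "$\Leftarrow$".

The subquotients of $N$ are therefore the algebras $\Gamma_F$. Parts 1 and 3 now follow from (8).

### Step 8. Vanishing of the ghost algebras

Write $L=G_F$ and let $A\in C^L(\partial_F)\cap C^1(\mathcal N_F)$. Given $\varepsilon>0$, choose $Y\in\mathcal N_F$ with $\|A\chi_{X\setminus Y}\|<\varepsilon$.

(a) If $\mathcal S_F=\{\emptyset\}$, every $x$ has an $L$-translate outside $Y$. By invariance, $\|A\chi_x\|<\varepsilon$. Since $x$ and $\varepsilon$ are arbitrary, $A=0$.

(b) By (a) we may assume that $\mathcal S_F$ contains an $L$-orbit. By coarse connectedness it then contains all thickenings of all $L$-orbits. So $\partial_F\cap\mathcal S_F=\partial_F$, and $\Gamma_F=0$.

(c) We adapt the usual use of norm localisation to exclude ghosts; see [RW, WZ] for the non-equivariant theory. Choose a $U$-controlled $A'\in\mathcal A^L(\partial_F)$ with $\|A-A'\|<\varepsilon$. Take a $G$-invariant $V$ as in (ONL), and put
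$$S=\{x:Lx\subseteq V[Y]\}\in\mathcal S_F.$$

Suppose $B\times B\subseteq V$ and $B$ contains a point $x\notin S$. Choose $l\in L$ with $lx\notin V[Y]$. Then $lB\cap Y=\emptyset$, so $\|A'\chi_B\|=\|A'\chi_{lB}\|\le2\varepsilon$.

Applying (ONL) to $A'\chi_{X\setminus S}$ now gives $\|A'\chi_{X\setminus S}\|\le2\varepsilon/c$. Thus $A$ lies within $\varepsilon+2\varepsilon/c$ of $A'\chi_S\in\mathcal A^L(\partial_F\cap\mathcal S_F)$. This proves part 2 and completes the proof of Theorem A. ∎

## 4. Proof of Corollary B

For $n=1$, (7) gives an extension
$$0\to C^K(\partial Z)\to\widehat T\to C^G(X)/C^G(\mathcal S)\to0.$$
In the reduced case $\Gamma_{\{1\}}=0$, so the quotient map carries $N$ isomorphically onto $\Gamma$. If $\Gamma=0$, then $\widehat T=T$ and we obtain (1). Conversely, (1) and (9) imply $\Gamma=0$. In the maximal case $\widehat T=T_{\max}$ always.

The spectrum $\mathbf E$ is the pullback of
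$$K\mathcal X^G(X,\mathcal S)\to K\mathcal X^K(X,\{X\setminus Z\})\leftarrow K\mathcal X^K(Z).$$
By (8), the boundary map of the extension is therefore
$$\bar r:\ K\mathcal X^G(X,\mathcal S)\to K\mathcal X^K(X,\{X\setminus Z\})\simeq K\mathcal X^K(Z,\{X\setminus Z\})\to\Sigma K\mathcal X^K(\partial Z).$$
By the definition of the Mayer–Vietoris boundary, its composite with $K\mathcal X^G(X)\to K\mathcal X^G(X,\mathcal S)$ is $r$. The fibres of these two maps and of their composite form the sequence (2).

If $Z$ is wide, applying the definition to points shows that no orbit lies in a thickening of $X\setminus Z$. So $\mathcal S=\{\emptyset\}$.

Conversely, assume $\mathcal S=\{\emptyset\}$, and let $B$ be a $U$-bounded set containing a point $y$. We may enlarge $U$ so that it is invariant and contains the diagonal. Choose $g$ with $gy\notin U[U[X\setminus Z]]$. Then $gB\subseteq Z\setminus U[X\setminus Z]$, so $Z$ is wide. ∎

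## 5. Proof of Theorem C

The algebra $\Gamma=(C^G(X)\cap C^1(\{X\setminus Z\}))/C^G(\mathcal S)$ does not depend on $K$. The core $\mathcal S$ consists of the sets on which the invariant function
$$h(x)=\sup_{g\in G}d(gx,X\setminus Z)$$
is bounded. Let $\mathcal F$ be the family of sets that meet only finitely many orbits. It is a big family because balls are finite.

### The condition is sufficient

By Theorem A(2a) we may assume $\mathcal S\neq\{\emptyset\}$, so that $h$ is finite everywhere. Let $A\in C^G(X)\cap C^1(\{X\setminus Z\})$. By invariance,
$$\mu_k:=\sup_{h(x)>k}\|A\chi_x\|\longrightarrow0.$$

Suppose that $A$ has distance $\varepsilon>0$ from $C^G(\mathcal S)$. Its compression to $\{h>k\}$ differs from $A$ by an element of $C^G(\mathcal S)$, so it has norm at least $\varepsilon$. Choose finite sets $Y_k\subseteq\{h>k\}$ with $\|\chi_{Y_k}A\chi_{Y_k}\|\ge\varepsilon/2$.

The union $Y=\bigcup_kY_k$ meets each orbit in a finite set. By hypothesis it has property A, so by [Sa] it satisfies (ONL) with some constant $c$.

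Choose a controlled $A'$ with $\|A-A'\|<\eta$, and apply (ONL) on $Y$ to the operators $\chi_{Y_k}A'\chi_{Y_k}$. The sets $B$ that occur have at most $m$ points, where $m$ is independent of $k$. Therefore
$$c(\varepsilon/2-\eta)\le\eta+m\mu_k.$$
Letting $k\to\infty$ and then $\eta\to0$ gives a contradiction. Hence $\Gamma=0$.

### Constructing a subset from a ghost

**Lemma 5.** *Suppose $X/G$ is infinite. Let $A\in C^G(X)$ be such that the function $Gx\mapsto\|A\chi_x\|$ vanishes at infinity on $X/G$. Then there is a set $Z$ with $\mathcal S\subseteq\mathcal F$ and $A\in C^1(\{X\setminus Z\})$.*

*Proof.* Let $x_1,x_2,\dots$ represent the orbits. For fixed $\rho$, the balls $B(x_k,\rho)$ have bounded cardinality and eventually avoid any given orbit. So $\|A\chi_{B(x_k,\rho)}\|\to0$. Choose $\rho_k\to\infty$ so slowly that $\|A\chi_{B(x_k,\rho_k)}\|\to0$.

Orbits are unbounded, since $G$ is infinite and acts properly. We can therefore choose $g_k$ inductively so that $B_k=B(g_kx_k,\rho_k)$ has distance greater than $k$ from a fixed base point and from $B_1,\dots,B_{k-1}$. Put $Z=\bigcup_kB_k$. Then $h(x_k)\ge\rho_k$, so $\mathcal S\subseteq\mathcal F$.

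For $b\in\mathcal A^1(X)$, the operator $\chi_Zb\chi_Z-\sum_k\chi_{B_k}b\chi_{B_k}$ has only finitely many non-zero blocks, so it is compact. By continuity it is also compact for $b=A^*A$. For this $b$, the diagonal blocks are compact and their norms tend to zero, by invariance of $A$. Thus $A\chi_Z$ is compact.

Since $X\setminus Z$ is non-empty, $C^1(\{X\setminus Z\})$ contains all compact operators. It also contains $A\chi_{X\setminus Z}$, and hence $A$. ∎

Now let $Y\subseteq X$ be an infinite set that meets each orbit in a finite set. Let $C^*_u(Y)\subseteq B(\ell^2X)$ be its uniform Roe algebra. Define
$$\Theta(a)=\sum_{g\in G}u_gau_g^*\otimes e_g\otimes e_0\qquad(a\in C^*_u(Y)),$$
where $u_g$ is translation on $\ell^2X$, and $e_g$, $e_0$ are the projections onto basis vectors of $\ell^2G$ and $\ell^2\mathbb N$.

The map $\Theta$ is an isometric $*$-homomorphism that preserves propagation. Its values are $G$-invariant. They are locally compact, because $\{g:g^{-1}x\in Y\}$ is finite for each $x$. So $\Theta$ maps into $C^G(X)$. Moreover,
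$$\|\Theta(a)\chi_x\|=\sup_{y\in Y\cap Gx}\|a\delta_y\|.$$
Lemma 5 therefore applies to $\Theta(a)$ whenever $\|a\delta_y\|\to0$ as $y\to\infty$.

### The condition is necessary

Suppose such a set $Y$ does not have property A. By Roe and Willett [RW, Thm. 1.3], there is a non-compact $a\in C^*_u(Y)$ whose matrix entries tend to zero at infinity. Approximating $a$ by operators of finite propagation, and using uniform local finiteness, gives $\|a\delta_y\|\to0$.

Choose $Z$ for $\Theta(a)$ by Lemma 5. For every $S\in\mathcal F$ the set $Y\cap S$ is finite, so
$$\|\Theta(a)\chi_{X\setminus S}\|\ge\|a\chi_{Y\setminus S}\|\ge\|a\|_{\mathrm{ess}}>0.$$
Hence $\Theta(a)\notin C^G(\mathcal F)$. Since $C^G(\mathcal S)\subseteq C^G(\mathcal F)$, we get $\Gamma\neq0$. This proves part 1.

### Failure in K-theory

We use the ghost projection of an expander and a trace argument, as in [HLS].

Let $\Omega=\bigsqcup_k\Omega_k$ be a coarse disjoint union of expander graphs of bounded degree. Give $G$ a proper left-invariant metric, and put $X=G\times\Omega$ and $Y=\{1\}\times\Omega$. By the spectral gap, the projection $p$ onto the functions that are constant on each $\Omega_k$ lies in $C^*_u(Y)$. For $y\in\Omega_k$ we have $\|p\delta_y\|=|\Omega_k|^{-1/2}$, which tends to zero.

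Choose $Z$ for $\Theta(p)$ by Lemma 5. Then $\Theta(p)$ defines a projection in $\Gamma\cong N$. Its class $\xi\in K_0(\widehat T)=\pi_0\mathbf E$ maps to zero in $K_0(T)$.

Put $A_k=C^G(G\times\Omega_k)$, a stabilisation of $C^*_rG$. A controlled operator on $X$ is block diagonal for large $k$. So compression to the blocks defines a $*$-homomorphism $C^G(X)\to\prod A_k/\bigoplus A_k$. It vanishes on $C^G(\mathcal F)$, and hence on $C^G(\mathcal S)$.

The canonical traces $\tau_k(b)=\operatorname{Tr}(\chi_{\{1\}\times\Omega_k}\,b\,\chi_{\{1\}\times\Omega_k})$ now give a homomorphism
$$K_0(\widehat T)\to K_0\big(C^G(X)/C^G(\mathcal S)\big)\to\frac{\prod K_0(A_k)}{\bigoplus K_0(A_k)}\to\frac{\prod\mathbb R}{\bigoplus\mathbb R}.$$
It sends $\xi$ to the class of $(1,1,\dots)$. Thus $\xi$ has infinite order, which proves part 2. ∎
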